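\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{\bf Instability of multi-hump vector solitons of arbitrary shape\\
in coupled cubic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-hump vector solitons of the non-integrable coupled cubic nonlinear
Schr\"odinger (NLS) equations have been conjectured to be linearly unstable.
The supporting arguments are perturbative or numerical and treat one family at
a time. We prove instability for all families at once in an explicit parameter
domain. Let $\chi\in(0,1)$ be the cross-phase modulation coefficient, let $s>0$
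solve $s(s+1)=2\chi$, and let $\omega^2\le 1$ be the ratio of the propagation
constants. If $\omega\le 1-s$, every vector soliton whose more slowly decaying
component changes sign has a real unstable eigenvalue. If
$\omega\le\min(s,1-s)$, every vector soliton has one. Nothing is assumed about
amplitudes, symmetry, the number of humps, or non-degeneracy. For $\chi\le 3/8$,
the value $\omega=s$ is the exact threshold at which stable vector solitons
first appear.
\end{abstract}

\section{Introduction}

Two cubic NLS equations coupled by cross-phase modulation describe a pair of
dispersive wave packets \cite{BN} and the two polarizations of light in a
birefringent fiber \cite{M}. Besides nodeless single-hump solitons, the system
has many multi-hump vector solitons. Some bifurcate locally from a scalar pulse
\cite{HS,Y97}. Others are assembled from distant pulses \cite{CY,Y01}. Under a
transversality hypothesis, infinitely many coexist at fixed parameters \cite{B}.

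Yang \cite{Y97} conjectured from numerical evidence that these multi-hump
solitons are linearly unstable. The integrable Manakov case must be set aside,
since its multi-hump solitons are spectrally stable \cite{LPS}. Pelinovsky and
Yang \cite{PY} showed that solitons with a small nodal component are unstable
near their local bifurcations, provided that a radiation coefficient does not
vanish. They also followed two families numerically at one value of the frequency
ratio. Yagasaki and Yamazoe \cite{YY} proved the local instability by the Evans
function method for almost all parameter values. Widely separated two-soliton
states were studied by formal asymptotics in \cite{Y01,Y05}. Each of these
arguments starts from an approximation to a particular solution. We know of no
earlier result that covers all multi-hump solitons, even at a single
non-integrable parameter value.

Index theory \cite{G,J,KKS,P} bounds the number of real unstable eigenvalues from
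below by a difference of Morse indices. To apply it to an unknown solution, one
needs information about the profile that follows from the stationary equations
alone.

In this paper we obtain such information in the whole parameter domain below the
first nonlocal bifurcation boundary of Champneys and Yang \cite{CY}. Call a
positive local minimum of the modulus of a component a \emph{neck}. We show that
a node of the slowly decaying component forces a thin neck in the other
component, and that each thin neck contributes a real unstable eigenvalue. This
proves the instability conjecture in full for $\omega\le\min(s,1-s)$. In the
larger domain $\omega\le1-s$, it proves the conjecture for every soliton whose
slowly decaying component has a node. The two families computed in \cite{PY} lie
on the other side of the boundary and are not covered.

Section 2 sets up the stability problem and states the main theorem. Section 3
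relates necks to eigenvalues. Section 4 relates nodes to necks and completes the
proof. Section 5 constructs solitons to which the theorem applies, and Section 6
summarizes. Appendix A contains the eigenvalue count.

\section{Main formalism}

We study the system
\begin{equation}\label{NLS}
\begin{aligned}
i\psi_{1z}+\psi_{1xx}+(|\psi_1|^2+\chi|\psi_2|^2)\psi_1&=0,\\
i\psi_{2z}+\psi_{2xx}+(\chi|\psi_1|^2+|\psi_2|^2)\psi_2&=0,
\end{aligned}
\qquad 0<\chi<1 .
\end{equation}
After scaling and, if necessary, exchanging the components, a stationary solution
takes the form $\psi_1=u(x)e^{iz}$, $\psi_2=v(x)e^{i\beta z}$, with
$\beta=\omega^2$ and $0<\omega\le1$. The real functions $u$ and $v$ satisfy
\begin{equation}\label{ODE}
u''=(1-U-\chi V)u,\qquad v''=(\beta-V-\chi U)v,\qquad U=u^2,\quad V=v^2 .
\end{equation}
A solution is \emph{left-localized} if $u\not\equiv0$, $v\not\equiv0$, and
$(u,u',v,v')\to0$ as $x\to-\infty$. It is a \emph{vector soliton} if it also
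decays as $x\to+\infty$. The components are analytic, their zeros are simple, and
they are strictly monotone in each decaying tail. A \emph{nodal interval} of $u$
is a connected component of $\{u\ne0\}$.

We use the parameters
\begin{equation}\label{sb}
s=\frac{\sqrt{1+8\chi}-1}{2}\in(0,1),\qquad b=2\chi\beta=s(1+s)\omega^2 .
\end{equation}
Fundamental vector solitons bifurcate from the scalar soliton $u_0=\sqrt2\sech x$
at $\omega=s$. The curve $\omega=1-s$ is the first nonlocal bifurcation boundary
\cite{CY}. On these two curves, the linear equation
\begin{equation}\label{lin}
f''=(\beta-2\chi\sech^2x)f
\end{equation}
has the solutions $\sech^sx$ and $\sinh x\,\sech^sx$, respectively.

Introduce the partial energies
\[
H=U-\tfrac12U^2-u'^2,\qquad E=v'^2-\beta V+\tfrac12V^2 .
\]
For a left-localized solution, equations (\ref{ODE}) give
\begin{equation}\label{HE}
H'=\chi VU',\qquad E'=-\chi UV',\qquad H=E+\chi UV .
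\end{equation}
The last relation is the first integral
\begin{equation}\label{energy}
u'^2+v'^2=U+\beta V-\tfrac12(U^2+2\chi UV+V^2),
\end{equation}
so the solution is global and bounded. At a zero of $v$ we have $H=E=v'^2>0$.
At a zero of $u$ we have $H=E=-u'^2<0$.

The spectral stability problem for a vector soliton is \cite{PY}
\begin{equation}\label{eig}
{\cal L}_1{\bf f}=-\lambda{\bf g},\qquad {\cal L}_0{\bf g}=\lambda{\bf f},
\end{equation}
where
\[
{\cal L}_0=\begin{pmatrix}\ell_1&0\\0&\ell_2\end{pmatrix},\qquad
{\cal L}_1={\cal L}_0-2\begin{pmatrix}U&\chi uv\\ \chi uv&V\end{pmatrix},
\]
with $\ell_1=-\partial_x^2+1-U-\chi V$ and $\ell_2=-\partial_x^2+\beta-V-\chi U$.
Let $N_{\rm real}$ be the number of positive real eigenvalues of (\ref{eig}),
counted with multiplicity. Let $n(\cdot)$ denote the number of negative
eigenvalues of a self-adjoint operator. If $u$ and $v$ have $n_1$ and $n_2$ zeros,
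Sturm's theorem gives $n({\cal L}_0)=n_1+n_2$ and $\dim\ker{\cal L}_0=2$. We shall
use the inequality
\begin{equation}\label{count}
N_{\rm real}\ \ge\ n({\cal L}_1)-n({\cal L}_0)-2 .
\end{equation}
It is a form of the Grillakis--Jones criterion \cite{G,J}. A proof that needs no
non-degeneracy assumption is given in Appendix A.

\begin{Theorem}\label{main}
Let $0<\chi<1$ and $0<\omega\le1-s$, and let $(u,v)$ be a vector soliton.
\begin{itemize}
\item[(a)] If $v$ has a zero or $u$ has a neck, then $N_{\rm real}\ge1$.
\item[(b)] If in addition $\omega\le s$, then $v$ has a zero. Hence every vector
soliton with $\omega\le\min(s,1-s)$ is linearly unstable.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{sharp}
For $0<\chi\le3/8$, the infimum of the values $\omega\in(0,1]$ for which a
spectrally stable vector soliton exists equals $s$, and it is not attained.
\end{Corollary}

\begin{proof}
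Here $s\le1-s$, so Theorem \ref{main}(b) excludes all $\omega\le s$. On the other
hand, there is a family of positive vector solitons with
$v=\epsilon\sech^sx+O(\epsilon^3)$ and
\[
\beta=s^2+\epsilon^2(1-s^3)\,
\frac{\int_\R\sech^{4s}x\,dx}{\int_\R\sech^{2s}x\,dx}+O(\epsilon^4);
\]
see \cite{Y97} and \cite[Eq.~(2.25)]{Y05}. These solitons are spectrally stable
for small $\epsilon$; see \cite[Section 3.1]{PY} and \cite{YY}.
\end{proof}

\section{Necks and real eigenvalues}

The instability of two humps of equal sign is familiar for distant pulses
\cite{Y01,Y05} and for dnoidal waves of the scalar NLS equation \cite{GLT}. The
following version is non-perturbative. It uses only the value of $u$ at the neck,
and it does not require $\omega\le1-s$.

\begin{Theorem}\label{neck}
Let $0<\chi<1$ and $b<1$, and define $a_*>0$ by
\begin{equation}\label{astar}
a_*^2=\frac{27(1-\chi)^2}{(3-2\chi)^3}\cdot\frac{1-b}{1+\chi}.
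\end{equation}
If the component $u$ of a vector soliton has $\nu$ critical points at which
$|u|<a_*$, then $N_{\rm real}\ge\nu$.
\end{Theorem}

The proof rests on a pointwise consequence of the first integral. Write
$m=U+\chi V$, so that $u''=(1-m)u$.

\begin{Lemma}\label{point}
Let $b<1$. Along any left-localized solution,
\begin{itemize}
\item[(i)] $m<1$ wherever $|u|\le a_*$;
\item[(ii)] if $0<a<a_*$, then $a(m-1)<2(1-\chi^2)U(|u|-a)$ wherever $|u|>a$.
\end{itemize}
\end{Lemma}

\begin{proof}
It suffices to consider points where $m\ge1$. At such a point, (\ref{energy})
gives $V(V-2\beta)\le U^2-2U(m-1)\le U^2$. Hence $V\le U+2\beta$, and
\begin{equation}\label{mbound}
0\le m-1\le(1+\chi)U-(1-b).
\end{equation}
The arithmetic--geometric mean inequality for the numbers $1-\chi$, $1-\chi$, $1$
gives $27(1-\chi)^2<(3-2\chi)^3$. Thus (\ref{mbound}) implies $U>a_*^2$, which
proves (i). The same inequality gives
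\[
2(1-\chi)\frac{|u|}{a}+\frac{1-b}{(1+\chi)U}
\ \ge\ 3\left[\frac{(1-\chi)^2(1-b)}{(1+\chi)a^2}\right]^{1/3}>3-2\chi .
\]
Multiplying by $a(1+\chi)U$ and rearranging, we find
$a[(1+\chi)U-(1-b)]<2(1-\chi^2)U(|u|-a)$. Together with (\ref{mbound}), this
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{neck}]
For real ${\bf f}=(f_1,f_2)\in H^1$, completing the square gives
\begin{equation}\label{square}
\langle{\cal L}_1{\bf f},{\bf f}\rangle
=q(f_1)+\langle\ell_2f_2,f_2\rangle-2\int_\R(vf_2+\chi uf_1)^2dx,
\end{equation}
where
\[
q(f)=\int_\R\left[f'^2+\big(1-m-2(1-\chi^2)U\big)f^2\right]dx .
\]

Choose $a\in(0,a_*)$ larger than $|u|$ at all $\nu$ critical points. By Lemma
\ref{point}(i), these points are strict local minima of $|u|$. Together with the
zeros of $u$, they divide the line into $n_1+\nu+1$ intervals. Each interval
contains a local maximum of $|u|$, at which $m\ge1$ and therefore $|u|>a_*$.
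Hence the set $\{|u|>a\}$ has at least $n_1+\nu+1$ components.

For such a component $J$, let $f_J=|u|-a$ on $J$ and $f_J=0$ elsewhere.
Integration by parts and Lemma \ref{point}(ii) give
\[
q(f_J)=\int_J(|u|-a)\left[a(m-1)-2(1-\chi^2)U(|u|-a)\right]dx<0 .
\]
The sets $J$ are disjoint, so $q$ is negative definite on the span $X_1$ of the
functions $f_J$.

Let $X_2$ be the span of the $n_2+1$ eigenfunctions of $\ell_2$ with non-positive
eigenvalues. On $X_1\times X_2$, all three terms of (\ref{square}) are
non-positive. If their sum vanishes, then $f_1=0$, then $vf_2=0$, and so $f_2=0$.
Therefore
\[
n({\cal L}_1)\ge(n_1+\nu+1)+(n_2+1)=n({\cal L}_0)+\nu+2 .
\]
The theorem follows from (\ref{count}).
\end{proof}

\section{Nodes and necks}

Throughout this section, $(u,v)$ is a left-localized solution. We choose the signs
so that $u,v>0$ near $x=-\infty$.

\subsection{The first node}

\begin{Lemma}\label{amp}
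If $v$ has no zero on $(-\infty,x]$, then $V(x)<2\beta$.
\end{Lemma}

\begin{proof}
Otherwise let $x_1\le x$ be the first point at which $V=2\beta$. Then
$E(x_1)\ge0$. Let $(\alpha,x_1)$ be the maximal interval ending at $x_1$ on which
$V'>0$. Either $\alpha=-\infty$, or $v'(\alpha)=0$ and $V(\alpha)<2\beta$. In both
cases $E(\alpha)\le0$. By (\ref{HE}), $E$ decreases strictly on $(\alpha,x_1)$,
which is a contradiction.
\end{proof}

\begin{Lemma}\label{node}
If $\omega\le s$, then $v$ has a first zero $x_0$. Moreover, $u>0$ and $H>0$ on
$(-\infty,x_0]$, and $v/u^s$ decreases there.
\end{Lemma}

\begin{proof}
By (\ref{HE}), $H>0$ near $-\infty$. Let $(-\infty,x_0)$ be the maximal interval
on which $u$, $v$ and $H$ are all positive. On this interval $U<2$ and $|u'|<u$.
The function $\phi=u^s$ satisfies
\[
\phi''=\left[s^2-\chi U-s\chi V+s(1-s)H/U\right]\phi .
\]
The Wronskian $W=v'\phi-v\phi'$ vanishes at $-\infty$, and
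\[
W'=-\left[s^2-\beta+(1-s\chi)V+s(1-s)H/U\right]v\phi<0 .
\]
Thus $(v/\phi)'=W/U^s<0$. If $x_0=\infty$, this derivative stays below a negative
constant for large $x$, contrary to $v>0$. So $x_0$ is finite. Finally,
\[
\left(H-\tfrac s2UV\right)'=-\tfrac s2\,U^{1+s}\left(V/U^s\right)'>0 .
\]
Hence $H(x_0)>0$. It follows that $u(x_0)>0$, and therefore $v(x_0)=0$.
\end{proof}

\subsection{Descent from a node}

The next proposition is the main step. It shows that $E$ stays positive when we
move away from a node of $v$ in a direction in which $|u|$ decreases.

\begin{Proposition}\label{descent}
Let $\omega\le1-s$. Suppose that $v(x_0)=0$ and that $u>0$, $u'<0$ on $(x_0,x_1)$,
where $x_1\le\infty$. Then $E>0$ on $[x_0,x_1)$.
\end{Proposition}

\begin{proof}
The assumption on $\omega$ gives
\begin{equation}\label{bsmall}
b\le s(1-s)(1-s^2)\le\tfrac14(1-s^2).
\end{equation}
Since $E(x_0)>0$, we may suppose for contradiction that $E$ has a first zero
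$x_2\in(x_0,x_1)$. Then $v(x_2)\ne0$. Replacing $x_0$ by the last zero of $v$
before $x_2$, and $v$ by $-v$ if necessary, we may assume that $v>0$ on
$(x_0,x_2]$.

\medskip\noindent{\em Step 1: a priori bounds.}
At a critical point of $v$ in $(x_0,x_2)$, the inequality $E>0$ forces $V>2\beta$,
and hence $v''<0$. After such a point, $V$ would decrease and $E$ would increase
up to $x_2$, which is impossible. Thus $v'>0$ on $(x_0,x_2)$. Also,
$V(x_2)\le2\beta$ because $E(x_2)=0$. Since $U$ decreases,
\[
E(x)=\chi\int_x^{x_2}UV'\,dx\le\chi U(x)\,[2\beta-V(x)] .
\]
By (\ref{HE}), the ratio $h=H/U$ therefore satisfies
\begin{equation}\label{hbound}
0<h\le b\qquad\mbox{on }[x_0,x_2].
\end{equation}

\medskip\noindent{\em Step 2: a barrier function.}
On $(x_0,x_2]$ define
\[
A=-\frac{u'}{u},\qquad B=\frac{v'}{v},\qquad y=\frac{2h}{V}-s .
\]
Using (\ref{ODE}), (\ref{HE}) and $2\chi=s+s^2$, we obtain
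\begin{equation}\label{alg}
A^2=1-h-\tfrac12U,\qquad E=\tfrac12UV(y-s^2),\qquad
B^2=\beta-\tfrac12V+\tfrac12U(y-s^2),
\end{equation}
and
\begin{equation}\label{dyn}
A'=1-A^2-2h+\chi V,\qquad h'=AV(y-s^2),\qquad y'=2A(y-s^2)-2B(y+s).
\end{equation}
Set
\[
F=A^2y-1+3h .
\]
This choice comes from the solution $\sinh x\,\sech^sx$ of (\ref{lin}), along
which $A^2y=1$ in the small-amplitude limit. The term $3h$ is a nonlinear
correction.

The function $F$ is positive just to the right of $x_0$. Indeed, if $u'(x_0)<0$,
then $F\to+\infty$ as $x\downarrow x_0$. If $u'(x_0)=0$, then at $x_0$ we have
$U=2(1-h)$, $A'=1-2h$ and $v'^2=hU$. In this case
\[
\lim_{x\downarrow x_0}F=\frac{(1-2h)^2}{1-h}-1+3h=\frac{h^2}{1-h}>0,
\qquad h=h(x_0).
\]
At $x_2$ we have $y=s^2$, so $F<s^2-1+3b<0$ by (\ref{bsmall}). Hence $F$ has a
first zero in $(x_0,x_2)$, and $F'\le0$ there. We show that in fact $F'>0$ at
every zero of $F$.

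\medskip\noindent{\em Step 3: the derivative at a zero of $F$.}
Put $p=1-3h>0$. At a zero of $F$ we have
\begin{equation}\label{zero}
A^2=\frac py,\qquad V=\frac{2h}{y+s},\qquad
\frac U2=p\left(1-\frac1y\right)+2h .
\end{equation}
By (\ref{bsmall}) and (\ref{hbound}),
\[
(3-s)h\le(1-s)\cdot s(1-s)\cdot(1+s)(3-s)<1-s,
\]
because $s(1-s)\le\frac14$ and $(1+s)(3-s)<4$. Since $A^2<1-h$, it follows that
\begin{equation}\label{ys}
y>\frac{1-3h}{1-h}>s .
\end{equation}
Equations (\ref{dyn}) give
\[
F'=2A\left[y(1-2h+\chi V)-s^2A^2+\tfrac32V(y-s^2)-AB(y+s)\right].
\]
Substituting (\ref{zero}), we obtain $F'=2A(y+s)(\Lambda-AB)$, where
\[
\Lambda=\frac{p(y-s)}{y}+\frac{hK}{(y+s)^2},\qquad
K=y^2+(3+2s+s^2)y-3s^2 .
\]
The difference $K-\frac32(y+s)$ increases with $y>0$ and equals $s^3$ at $y=s$. So
(\ref{ys}) implies
\begin{equation}\label{K}
K>\tfrac32(y+s),\qquad\Lambda>0 .
\end{equation}
It remains to prove that $\Lambda^2>A^2B^2$.

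Insert (\ref{zero}) and $\beta\le(1-s)^2=(1-s)^2(p+3h)$ into the formula for $B^2$
in (\ref{alg}). This gives
\[
A^2B^2\le\frac{p^2(y-s)^2}{y^2}
+\frac{ph}{y}\left[2y+3-6s+s^2-\frac1{y+s}\right].
\]
Consequently,
\begin{equation}\label{diff}
\frac{y(y+s)^2}{ph}\,(\Lambda^2-A^2B^2)\ \ge\
\Pi(y)+\frac{hy}{p}\,\frac{K^2}{(y+s)^2},
\end{equation}
where
\begin{align*}
\Pi(y)&=2(y-s)K-(y+s)^2(2y+3-6s+s^2)+(y+s)\\
&=(3+4s+s^2)y^2+(1-12s-4s^3)y+(s-3s^2+12s^3-s^4).
\end{align*}
The last term of (\ref{diff}) is at least $1-y$. This is clear for $y\ge1$. For
$y<1$, the condition $U>0$ in (\ref{zero}) gives $hy/p>(1-y)/2$, and we use
(\ref{K}). The right-hand side of (\ref{diff}) is therefore at least
\[
\Pi(y)+1-y=(3+4s+s^2)y^2-4s(3+s^2)y+(1+s-3s^2+12s^3-s^4).
\]
The discriminant of this quadratic equals $-4D$, where
\[
D=(3+18s^4)+(7s+25s^3)+(8s^5-5s^6)-40s^2 .
\]
The first bracket is at least $2\sqrt{54}\,s^2>14s^2$. The second is at least
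$2\sqrt{175}\,s^2>26s^2$. The third is positive. Hence $D>0$, and the quadratic is
positive for all $y$. Thus $F'>0$, contrary to Step 2.
\end{proof}

The proof uses only (\ref{ODE}) and (\ref{HE}). It therefore applies also after
the reflections $x\mapsto-x$ and $u\mapsto-u$.

\begin{Corollary}\label{slope}
Let $\omega\le1-s$, and let $I$ be an open interval on which $uu'\ne0$. Suppose
that one end of $I$ is either a zero of $u$ or an infinite end at which the
solution decays. Then $v$ has no zero in the closure of $I$.
\end{Corollary}

\begin{proof}
The components have no common zero. If $v$ vanished in the closure of $I$,
Proposition \ref{descent} would give $E>0$ from that zero up to the distinguished
end. But $E<0$ at a zero of $u$. Also $E<0$ in a decaying tail, by (\ref{HE}) and
the monotonicity of $V$ there.
\end{proof}

In particular, a vector soliton for which $u$ has a single critical point and $v$
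changes sign can exist only if $\omega>1-s$. For $\omega=0.6$ this reads
$\chi>0.28$, which is the end point of the first family computed in \cite{PY}.

\subsection{The first neck}

\begin{Lemma}\label{first}
Let $\omega\le1-s$. Let $x_p$ be the first critical point of $u$ in some nodal
interval, and suppose that each earlier nodal interval contains only one critical
point. Then $v\ne0$ on $(-\infty,x_p]$, and $x_p$ is a non-degenerate maximum of
$U$ with $U(x_p)>2-2b$. If the same nodal interval contains a next critical point
$x_n$, then
\[
U(x_n)<2b<a_*^2,
\]
and $x_n$ is a non-degenerate minimum of $U$.
\end{Lemma}

\begin{proof}
The half-line $(-\infty,x_p]$ is covered by the closures of intervals of the kind
described in Corollary \ref{slope}. So $v\ne0$ there, and $V<2\beta$ by Lemma
\ref{amp}.

Write $U_p=U(x_p)$ and $U_n=U(x_n)$. At the left end of the nodal interval we have
$H\le0$. Integrating $H'=\chi VU'$ from that end, we get
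\[
U_p-\tfrac12U_p^2=H(x_p)<bU_p .
\]
Hence $U_p>2-2b>\frac32$, and $uu''<0$ at $x_p$. Both $U$ and $H$ decrease on
$(x_p,x_n)$. Therefore $U_n<U_p$ and $U_n-\frac12U_n^2<U_p-\frac12U_p^2$, which
gives $U_n<2-U_p<2b$.

To compare $2b$ with $a_*^2$, we use $b<\frac14$ and
\[
(1-\chi)^2=(1-s)^2\left(1+\tfrac s2\right)^2\ge(1-s)^2(1+\chi).
\]
The maximum of $\chi(3-2\chi)^3$ on $[0,1]$ is $2187/512$, which is less than
$81/16$. Thus
\[
a_*^2>\frac{81(1-s)^2}{4(3-2\chi)^3}>4\chi(1-s)^2\ge2b .
\]
Lemma \ref{point}(i) now gives $uu''>0$ at $x_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that each nodal interval of $u$ contains exactly one critical point. Then
$u$ has no neck, and $v$ has no zero by Corollary \ref{slope}. Under the
hypothesis of (a), some nodal interval therefore contains at least two critical
points. Applying Lemma \ref{first} to the first such interval, we obtain a
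critical point with $|u|<a_*$. Theorem \ref{neck} gives $N_{\rm real}\ge1$.
Part (b) follows from Lemma \ref{node}.
\end{proof}

\section{Existence of two-hump solitons}

We now show that both parts of Theorem \ref{main} apply to actual solutions on
open sets of parameters. The solitons below have the shape of the type-II bound
states that were found by tail matching near $\omega=s$ in \cite{Y01,Y05}.

\begin{Proposition}\label{exist}
For each $\chi\in(0,3/8)$ there is $\omega_*\in(0,s)$ with the following property.
For every $\omega\in(\omega_*,1-s]$, there exists a vector soliton such that $u$
is even and positive with exactly two maxima, and $v$ is odd with exactly one zero.
\end{Proposition}

\begin{proof}
Here $s<\frac12$. For $\sigma>0$, consider the left-localized solution with
$u\sim2\sqrt2\,e^x$ and $v\sim\sigma e^{\omega x}$ as $x\to-\infty$. By the usual
Volterra equations, $(u,v/\sigma)$ depends smoothly on $\sigma^2$ and continuously
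on $\omega$, uniformly on left half-lines. At $\sigma=0$ we have $u=u_0$. We write
$U_0=u_0^2$, and we use $c$ and $C$ for positive constants independent of
$\sigma$. Note that
\begin{equation}\label{gap}
\beta+b\le(1-s)(1-s^3)<1 .
\end{equation}

As long as $u'>0$, Corollary \ref{slope} and Lemma \ref{amp} give $0<H<bU$. Hence
$U$ passes the value $\frac32$, beyond which $u''<-u/2$. So $u$ has a first
critical point $x_p$, and Lemma \ref{first} applies to it. Let $S$ be the set of
$\sigma>0$ for which $v$ has a first zero $x_0$, with $u>0$ and $u'<0$ on
$(x_p,x_0]$. This set is open.

We shall use one estimate twice. Suppose that $v(x_0)=0$, and that $u,v>0$,
$u'\le0$ and $m\le1-\gamma^2$ on $[X,x_0)$, where $\gamma>0$. Then
$v''\le\omega^2v$ and $u''\ge\gamma^2u$ on this interval, and
$v'(x_0)^2=H(x_0)\le U(x_0)$. Integrating backwards from $x_0$, we obtain
\begin{equation}\label{tail}
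\frac{\omega\,v(X)}{\sinh\omega(x_0-X)}\le|v'(x_0)|\le u(x_0)
\le\frac{u(X)}{\cosh\gamma(x_0-X)} .
\end{equation}

\medskip\noindent{\em Step 1: a boundary point of $S$ gives the required soliton.}
Let $\sigma_j\in S$ converge to $\sigma_*>0$ with $\sigma_*\notin S$. Suppose that
$x_0(\sigma_j)\to\infty$. Then the limiting $u$ is positive and non-increasing on
$[x_p,\infty)$. If its limit were positive, then $m\to1$, and the solution would
tend to a nonzero equilibrium. No such equilibrium satisfies (\ref{energy}), so
$u\to0$. Since $\chi V<b$ before $x_0$, inequality (\ref{gap}) allows us to apply
(\ref{tail}) for large $j$ with a fixed $X$ and a fixed $\gamma>\omega$. This
bounds $x_0(\sigma_j)$, a contradiction.

Hence the limiting solution has a first zero $x_0$ of $v$, with $u>0$ and
$u'\le0$ on $[x_p,x_0]$. Since $\sigma_*\notin S$, there is a next critical point
$x_n\in(x_p,x_0]$. It is a strict minimum by Lemma \ref{first}, so $x_n=x_0$. By
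uniqueness, $u$ is even and $v$ is odd about $x_0$. It remains to show that $S$ is
neither empty nor all of $(0,\infty)$.

\medskip\noindent{\em Step 2: $S$ contains all large $\sigma$.}
Fix $\gamma\in(\omega,\sqrt{1-b})$ and put $M=2/(\gamma-\omega)$. For a small
$\delta>0$, let $x_\delta$ be the first point at which $U=\delta$. On
$(-\infty,x_\delta]$ we have $\gamma\le u'/u\le1$. The functions $k=E/(UV)$ and
$B=v'/v$ satisfy
\[
k'=-2\chi B-2(u'/u+B)k,\qquad B^2=\beta-\tfrac12V+Uk,\qquad
k(-\infty)=-\frac{\chi\omega}{1+\omega}.
\]
Take $\delta$ so small that $\beta+\delta M\le(\omega+\gamma)^2/4$ and
$\delta M\le\beta/4$. Then $|k|'<0$ whenever $|k|=M$. Hence $|k|\le M$ on
$(-\infty,x_\delta]$.

As $\sigma\to\infty$, a translate of the solution converges on left half-lines to
$(0,\sqrt2\,\omega\sech\omega x)$. So there is a point at which $V<\beta$ and
$B<0$, and whose distance to $x_\delta$ tends to infinity. From that point to
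$x_\delta$ we have $B\le-\omega/2$. Thus $V(x_\delta)\to0$ and $H(x_\delta)\to0$.
After another translation, and along a subsequence, $u\to u_0$ and
$v/v(x_\delta)\to f$ locally in $C^2$. The limit $f$ solves (\ref{lin}), with $f>0$
and $f'/f=-\omega+O(e^{2x})$ near $-\infty$.

The Darboux transform $w=f'+sf\tanh x$ satisfies $w''=[\beta+s(1-s)\sech^2x]\,w$.
Near $-\infty$ we have $w<0$ and $e^{-\omega x}(w'+\omega w)\to0$. The identity
\[
\left[e^{-\omega x}(w'+\omega w)\right]'=s(1-s)\,e^{-\omega x}\,w\sech^2x
\]
then shows that $w$ remains negative and tends to $-\infty$ as $x\to\infty$. Since
$(f\cosh^sx)'=w\cosh^sx$, the function $f$ changes sign. So $v$ has a first zero
within a bounded distance of $x_p$. This zero lies to the right of $x_p$ by Lemma
\ref{first}. Since $u\to u_0$, we conclude that $\sigma\in S$ for large $\sigma$.

\medskip\noindent{\em Step 3: small $\sigma$ are not in $S$ if $\omega>s$.}
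As $\sigma\to0$, $v/\sigma$ tends to a solution $f$ of (\ref{lin}) that decays at
$-\infty$. Its Wronskian with $\sech^sx$ shows that $f\cosh^sx$ is positive and
increasing. Thus $f(x)>f(-x)$ for $x>0$, and $\int_\R f^2U_0'\,dx<0$. For a fixed
large $X$ and small $\sigma$, it follows that $v>0$ on $(-\infty,X]$ and $H(X)<0$.
The function $H$ keeps decreasing while $u>0$ and $u'<0$, but $H>0$ at a zero of
$v$. So $\sigma\notin S$.

\medskip\noindent{\em Step 4: values of $\omega$ at and just below $s$.}
Let $\omega=s$. By Lemma \ref{node}, the first zero $x_0$ exists, and
$v\le C\sigma$ on $(-\infty,x_0]$. Moreover, $x_0\to\infty$ as $\sigma\to0$,
because $v/\sigma$ tends to a positive multiple of $\sech^sx$. We claim that $u$
has a critical point in $(x_p,x_0)$ for small $\sigma$.

Suppose instead that $u'<0$ on $(x_p,x_0)$ along a sequence $\sigma\to0$. Fix
$\gamma\in(2s,1)$. Fix $X$ so large that $U,U_0\le\frac12$ and $m\le1-\gamma^2$ on
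$[X,x_0]$ for small $\sigma$. Then (\ref{tail}) gives
\begin{equation}\label{t1}
c\,\sigma e^{-sx_0}\le|v'(x_0)|\le Ce^{-\gamma x_0}.
\end{equation}

Next, $U\le U_0+C\sigma^2$ on $(-\infty,x_0]$. On $(-\infty,X]$ this follows from
the smooth dependence on $\sigma^2$. On $[X,x_0]$ we have
$H\le H(x_p)\le C\sigma^2$. Put $Y=U-2H(x_p)$. Wherever $Y>0$,
\[
Y'^2=4U\left(U-\tfrac12U^2-H\right)\ge4Y\left(Y-\tfrac12Y^2\right).
\]
Thus $Y'\le-g(Y)$, where $g(Y)=2Y\sqrt{1-Y/2}$ increases on $[0,\frac12]$. Since
$U_0'=-g(U_0)$, the difference $Y-U_0$ cannot increase while it is positive. This
proves the bound on $U$.

The Wronskian of $v$ and $\sech^sx$ now gives
\begin{equation}\label{t2}
|v'(x_0)|\sech^sx_0=\int_{-\infty}^{x_0}\left[V+\chi(U-U_0)\right]v\sech^sx\,dx
\le C\sigma^3 .
\end{equation}
From (\ref{t1}) and (\ref{t2}) we obtain
$ce^{-sx_0}\le\sigma\le Ce^{-(\gamma-s)x_0}$. This is impossible as
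$x_0\to\infty$, because $\gamma>2s$. The claim is proved.

Fix such a small $\sigma$. By Lemma \ref{first}, $u$ has a non-degenerate minimum
before the first zero of $v$. This property persists when $\omega$ is slightly
decreased. Hence $\sigma\notin S$ for all $\omega$ in some interval
$(\omega_*,s]$.
\end{proof}

\section{Summary}

We have proved that all vector solitons of (\ref{NLS}) are exponentially unstable
for $\omega\le\min(s,1-s)$. For $\chi\le3/8$ this range of $\omega$ is optimal. In
the larger domain $\omega\le1-s$, a spectrally stable vector soliton must have a
nodeless component $v$, and its component $u$ must have exactly one hump in each
nodal interval. Because the unstable eigenvalues are real and are found by an
index count, no condition on a radiation coefficient is needed.

Three cases are not decided here. The first is that of solitons with
$s<\omega\le1-s$, nodeless $v$, and humps of $u$ that alternate in sign. The
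second is the domain $\omega>1-s$. There the first family of \cite{PY} shows that
a node need not create a neck, although Theorem \ref{neck} still applies to
solitons with a thin neck. The third is $\chi\ge1$, where the form $q$ in
(\ref{square}) loses the negative term on which our count depends.

\appendix
\section{Appendix: Counting real eigenvalues}

The following argument is a variant of the one introduced by Grillakis \cite{G}.
Sharper counts under non-degeneracy assumptions are given in \cite{KKS,P}.

\begin{Proposition}
Inequality (\ref{count}) holds for every vector soliton.
\end{Proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto $Z=(\ker{\cal L}_0)^\perp$. This subspace
has codimension two, and ${\cal L}_0$ has a bounded inverse on it. For
$\lambda\ge0$, consider the self-adjoint operator
\[
T(\lambda)=P{\cal L}_1P+\lambda^2{\cal L}_0^{-1}\qquad\mbox{on }Z .
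\]
It is a relatively compact perturbation of ${\cal L}_0+\lambda^2{\cal L}_0^{-1}$,
so its essential spectrum lies in $[\beta,\infty)$. Its min--max values
$\mu_1(\lambda)\le\mu_2(\lambda)\le\cdots$ are continuous in $\lambda$.

At $\lambda=0$, we have $\mu_j(0)<0$ for $j\le n({\cal L}_1)-2$. The positive
spectral subspace of ${\cal L}_0$ has codimension $n({\cal L}_0)$ in $Z$, and on
this subspace
\[
\langle T(\lambda){\bf f},{\bf f}\rangle\ge
\left(2\lambda-\|{\cal L}_1-{\cal L}_0\|\right)\|{\bf f}\|^2 .
\]
Hence $\mu_j(\lambda)>0$ for $j>n({\cal L}_0)$ and large $\lambda$. Each $\mu_j$
with $n({\cal L}_0)<j\le n({\cal L}_1)-2$ therefore vanishes at some
$\lambda_j>0$. The dimension of $\ker T(\lambda)$ is at least the number of such
indices with $\lambda_j=\lambda$.

Let ${\bf f}\in\ker T(\lambda)$ with $\lambda>0$, and put
${\bf g}=-\lambda^{-1}{\cal L}_1{\bf f}$. Then
$P{\bf g}=\lambda{\cal L}_0^{-1}{\bf f}$, so ${\bf g}\in H^2$ and
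${\cal L}_0{\bf g}=\lambda{\bf f}$. Thus $({\bf f},{\bf g})$ solves (\ref{eig}).
\end{proof}

\end{document}
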